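# Sharp Worst-Case Error Bounds for Expectation Propagation in Log-Concave Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how wrong the marginal likelihood computed by expectation propagation (EP) can be. The model has $d$ parameters, a Gaussian or flat prior, and $N\ge d$ log-concave factors, each depending on one linear predictor. We show that every EP fixed point satisfies
$$-\frac d2\;\le\;\log Z-\log Z_{\rm EP}\;\le\;\frac d2\log\log\frac{eN}{d}+17d .$$
No smoothness, curvature, design or sampling assumption is needed, and hard constraints are allowed. Both bounds are attained, up to the constants multiplying $d$, by probit regression models. We prove a corresponding result for the determinant of the posterior covariance and give applications to model selection and polyhedral probabilities.

**Key Words:** Brascamp–Lieb inequality, Convex order, Expectation propagation, Log-concavity, Marginal likelihood, Model selection

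## 1 Introduction

We study the accuracy of expectation propagation (Opper and Winther, 2000; Minka, 2001) as an approximation to the marginal likelihood. EP replaces each non-Gaussian factor of a posterior by a Gaussian one, chosen by local moment matching. The integral $Z_{\rm EP}$ of the resulting Gaussian function is routinely used in place of the true integral $Z$ to tune hyperparameters and compare models.

The construction gives no evident control over $Z/Z_{\rm EP}$. Each of the $N$ replacements introduces an error, and these errors could accumulate. We ask how large the total error can be, in either direction, when the factors are log-concave.

**Existing Results:** Kuss and Rasmussen (2005) found $Z_{\rm EP}$ to be very accurate in Gaussian process classification. For Gaussian probabilities of polyhedra, Cunningham et al. (2011) observed errors of both signs and showed numerically that repeated constraints cause underestimation. Opper et al. (2013) developed perturbative corrections from an exact identity for $Z/Z_{\rm EP}$, which we also use. Dehaene and Barthelmé (2015, 2018) bounded the errors in the EP moments and studied the large-sample limit under smoothness and curvature conditions. To our knowledge, no bound on the log marginal likelihood error in terms of $d$ and $N$ alone has been published, even for probit regression.

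Worst-case guarantees do exist for related approximations. Anari and Rezaei (2019) gave a tight analysis of the Bethe approximation to the permanent. Barvinok and Rudelson (2024) estimated the volume of a $d$-dimensional polytope with $N$ facets, by a different formula, with logarithmic error $O(N-d)$.

**Our Approach:** We charge each factor according to its leverage $\tau_i$, the share of the posterior precision that EP attributes to it. The leverages sum to at most $d$, however many factors there are.

A recent entropic form of the Gaussian correlation inequality (Courtade, 2026) shows in a few lines that factor $i$ causes at most $\tau_i/2$ of overestimation. For underestimation, the geometric Brascamp–Lieb inequality reduces the problem to univariate integrals. Our main technical step shows that moment matching bounds the contribution of each integral by $\frac12\tau_i\log\log(e/\tau_i)+O(\tau_i)$.

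Related inequalities underlie the classical volume estimates for symmetric polytopes, where a factor $\sqrt{\log(N/d)}$ per dimension also appears (Ball, 1989; Gluskin, 1989).

**Outline of the Article:** Sections 2 and 3 describe the model and the approximation. Section 4 states the error bounds and Section 5 shows that they are sharp. Section 6 gives applications and Section 7 discusses limitations. All theorems are proved in the supplementary materials.

## 2 Log-Concave Factor Model

For $\theta\in\mathbb R^d$, consider
$$Z=\int g_0(\theta)\prod_{i=1}^N f_i(x_i^{\rm T}\theta)\,d\theta,\qquad g_0(\theta)=\kappa\exp\left(-\tfrac12\theta^{\rm T}A\theta+b^{\rm T}\theta\right).\tag{1}$$
Here $\kappa>0$, $A$ is positive semidefinite, the $x_i$ are nonzero, and each $f_i:\mathbb R\to[0,\infty)$ is log-concave. We take $f_i$ to be upper semicontinuous, which changes it at no more than two points. The posterior is the normalized integrand in (1).

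The class includes probit, logistic, Poisson and quantile regression, together with their Gaussian process versions. Indicators of intervals give Gaussian probabilities of polyhedra and, when $g_0=1$, volumes.

## 3 Approximate Posterior Inference

EP replaces $f_i$ by $t_i(y)=\exp(-\frac12\lambda_iy^2+\nu_iy+c_i)$ and writes
$$g_0(\theta)\prod_{i=1}^N t_i(x_i^{\rm T}\theta)=Z_{\rm EP}\,q(\theta),$$
where $q$ is a normal density with mean $m$ and positive definite covariance $\Sigma$. The $t_i$ form a *fixed point* if each tilted function
$$q_i(\theta)=q(\theta)\,f_i(x_i^{\rm T}\theta)/t_i(x_i^{\rm T}\theta)$$
is a probability density with mean $m$ and covariance $\Sigma$. Our results hold at every fixed point, however it was found.

**Leverages:** Put $\sigma_i^2=x_i^{\rm T}\Sigma x_i$. We define the leverages and the effective dimension by
$$\tau_i=\lambda_i\sigma_i^2,\qquad d_e=\sum_{i=1}^N\tau_i=d-\operatorname{tr}(A\Sigma).$$
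The vectors $u_i=\Sigma^{1/2}x_i/\sigma_i$ have unit length. Since $\Sigma^{-1}=A+\sum_i\lambda_ix_ix_i^{\rm T}$,
$$B+\sum_{i=1}^N\tau_iu_iu_i^{\rm T}=I,\qquad B=\Sigma^{1/2}A\Sigma^{1/2}\succeq0.\tag{2}$$

**Standardized Factors:** Let $\gamma_k$ be the standard Gaussian measure on $\mathbb R^k$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Define
$$r_i(y)=\frac{f_i}{t_i}(x_i^{\rm T}m+\sigma_iy)=\exp\left\{\tfrac12\tau_iy^2-U_i(y)\right\}.$$
The function $U_i:\mathbb R\to(-\infty,\infty]$ is convex and lower semicontinuous. At a fixed point, $r_i\phi$ is a density with mean zero and variance one. The substitution $z=\Sigma^{-1/2}(\theta-m)$ gives
$$\frac{Z}{Z_{\rm EP}}=\int\prod_{i=1}^N r_i(u_i^{\rm T}z)\,d\gamma_d(z).\tag{3}$$

## 4 Error Bounds

We first bound the error in the marginal likelihood and then use that bound to control the posterior covariance. The proofs are in Section S.2.

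**Theorem 1 (marginal likelihood).** *At every fixed point, $0\le\tau_i\le1$ for all $i$, and*
$$-\frac{d_e}2\;\le\;\log\frac Z{Z_{\rm EP}}\;\le\;\sum_{i:\tau_i>0}\tau_i\log\int r_i^{1/\tau_i}d\gamma_1\;\le\;\frac{d_e}2\log\log\frac{eN}{d_e}+17d_e.\tag{4}$$
*The last expression is read as zero if $d_e=0$. The two outer bounds remain valid with $\min(d,N)$ in place of $d_e$.*

Thus $e^{-d_e/2}Z_{\rm EP}$ is always a lower bound on $Z$. The second inequality gives an upper bound that needs only $N$ univariate integrals and avoids the crude constant 17. A converged EP run therefore supplies an interval guaranteed to contain $Z$.

**Theorem 2 (posterior covariance).** *Let $N\ge d$ and let $V$ be the true posterior covariance. At every fixed point,*
$$-28d\;\le\;\log\frac{\det V}{\det\Sigma}\;\le\;d\log\log\frac{eN}d+70d .$$

In geometric mean over directions, EP can overstate the posterior variance by at most a constant factor. It can understate it by at most a constant times $\log(eN/d)$.

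## 5 Worst-Case Examples

The extreme behavior occurs already in probit regression, where $f_i=\Phi$ and the signs of the responses are absorbed into the $x_i$.

**Theorem 3 (sharpness).** *For every $d\ge1$, each of the following holds at a fixed point of some probit regression model with a centered isotropic Gaussian prior.*

*(a) $N=2d$ and $\log(Z/Z_{\rm EP})\le-0.003\,d$.*

*(b) $N=nd$, for any prescribed integer $n\ge5$, and*
$$\log\frac Z{Z_{\rm EP}}\ge\frac d2\log\log\frac N{4d}-d,\qquad \log\frac{\det V}{\det\Sigma}\ge d\log\log\frac N{4d}-d .$$

The worst overestimation is therefore of exact order $d$. The iterated logarithms in Theorems 1 and 2 cannot be removed, and their coefficients are optimal. The model in part (b) is a probit version of the repeated-constraint experiment of Cunningham et al. (2011).

## 6 Applications

### 6.1 Model Selection

Consider finitely many models $M$ of the form (1), with dimensions $d_M\ge1$, at most $N$ factors each, and positive prior probabilities. They may correspond, for example, to subsets of predictors or to partitions of the levels of categorical predictors. Let $\Pi$ be the exact posterior on models, and let $\widehat\Pi$ be the posterior computed from one EP fixed point per model.

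Fix a model $M_0$. Applying the upper bound of Theorem 1 to $M_0$ and the lower bound to its competitors gives
$$\widehat\Pi(M\ne M_0)\le\left\{e^{34}\log(eN)\right\}^{d_{M_0}/2}\sum_{M\ne M_0}e^{d_M/2}\,\frac{\Pi(M)}{\Pi(M_0)}$$
for every data set. Suppose the family and its dimensions are fixed, and the exact posterior odds against $M_0$ are $O_P(N^{-a})$ for some $a>0$. Then $\widehat\Pi(M_0)\to1$ in probability. This transfer of selection consistency does not require an asymptotically normal posterior.

### 6.2 Polyhedral Probabilities and Volumes

Let $P\subset\mathbb R^d$ be an intersection of $N\ge d$ half-spaces. Let $Z$ be its volume, or its probability under a nondegenerate Gaussian law. At any fixed point,
$$e^{-1/2}\le(Z/Z_{\rm EP})^{1/d}\le e^{17}\sqrt{\log(eN/d)}.$$
The bound does not depend on the conditioning of $P$, its distance from the Gaussian mean, or which constraints are redundant.

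## 7 Discussion

We have determined the worst-case error of the EP log marginal likelihood in model (1), up to the constants multiplying $d$. Overestimation does not accumulate with the number of factors. Underestimation accumulates at the rate $\frac d2\log\log(N/d)$.

The constants have not been optimized. In particular, we only locate the best constant in the lower bound between $0.003$ and $1/2$. The results concern fixed points and do not assert that the EP iteration converges. Our upper bound also uses the fact that each factor depends on a single linear predictor, and we leave its multivariate analogue open.

# Supplementary Materials

## S.1 Inequalities Used in the Proofs

We write $D(\cdot\|\cdot)$ for relative entropy. The first result implies the Gaussian correlation inequalities of Royen (2014) and Nakamura and Tsuji (2025).

**Theorem A (Courtade, 2026, Theorem 1, with identity covariances).** *Let $\mu_1,\dots,\mu_N$ be probability measures on $\mathbb R^d$ with mean zero. There is a probability measure $\omega$ such that*
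$$D(\omega\|\gamma_d)\le\sum_iD(\mu_i\|\gamma_d)\qquad\text{and}\qquad\int\psi\,d\omega\le\int\psi\,d\mu_i$$
*for every $i$ and every proper lower semicontinuous convex $\psi:\mathbb R^d\to(-\infty,\infty]$.*

**Theorem B (geometric Brascamp–Lieb inequality; Ball, 1989).** *Let $v_j$ be unit vectors and $a_j>0$, with $\sum_ja_jv_jv_j^{\rm T}=I$. For nonnegative integrable functions $h_j$ on $\mathbb R$,*
$$\int_{\mathbb R^d}\prod_jh_j(v_j^{\rm T}z)^{a_j}dz\le\prod_j\left(\int h_j\right)^{a_j}.$$

We also use two standard facts about log-concave densities.

**(F1)** If $Y$ has a log-concave density $p$ on $\mathbb R$ with mean zero and variance one, then $p\le1$ and $P(|Y|>t)\le e^{1-t}$ (Lovász and Vempala, 2007, Section 5).

**(F2)** If a random vector in $\mathbb R^d$ has density proportional to $e^{-W}$ with $W$ convex, then $EW\le d+\inf W$ (Bobkov and Madiman, 2011).

## S.2 Proofs of Theoretical Results

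### S.2.1 A Univariate Lemma

**Lemma 1.** *Let $\tau\le1$ and let $U:\mathbb R\to(-\infty,\infty]$ be convex. Suppose that $p(y)=\phi(y)\exp\{\tau y^2/2-U(y)\}$ is a density with mean zero and variance one. Then $\tau\ge0$, and $\tau=0$ implies $U=0$. If $\tau>0$, put $L=7\sqrt{\log(e/\tau)}$. Then*
$$U(0)\le\frac\tau2\qquad\text{and}\qquad U(y)\ge\tau\left(\frac{|y|}{8L}-13\right)\ \text{ for almost every }y.\tag{S.1}$$

*Proof.* The density $p$ is log-concave because $\tau\le1$. Let $(\alpha,\beta)$ be the interior of its support, which contains zero. On this interval $U$ is locally Lipschitz, and we write $U'$ for its nondecreasing right derivative. The limits $p(\alpha+)$ and $p(\beta-)$ exist and vanish at infinite endpoints. Let $Y\sim p$ and $S(t)=P(Y>t)$.

**Step 1: an auxiliary function.** For $t\in(\alpha,\beta)$, define
$$H(t)=p(t)-(1-\tau)\int_t^\infty yp(y)\,dy .$$
Since $EY=0$, the integral on the right is nonnegative and tends to zero at both endpoints. By Fubini's theorem, its integral over $t$ is $EY^2=1$. Hence
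$$H\le p,\qquad\int_\alpha^\beta H=\tau.\tag{S.2}$$
Differentiation gives $H'=-U'p$ almost everywhere, so
$$H(t)=p(\beta-)+\int_t^\beta U'p=p(\alpha+)-\int_\alpha^tU'p.\tag{S.3}$$
Because $U'$ is nondecreasing,
$$H\ge U'S,\qquad H\ge-U'(1-S).\tag{S.4}$$
At each point one of these lower bounds is nonnegative. Thus $H\ge0$ and $\tau\ge0$.

If $\tau=0$, then $H=0$. By (S.4), $U'=0$, so $p$ is proportional to $\phi$ on $(\alpha,\beta)$. By (S.3), $p(\alpha+)=p(\beta-)=0$, so both endpoints are infinite and $U=0$. From now on let $\tau>0$.

**Step 2: $H\le4\tau$.** By (S.4), $(H/S)'=p(H-U'S)/S^2\ge0$. Similarly, $H/(1-S)$ is nonincreasing. Fix $t_0\in(\alpha,\beta)$. Then $H(t)\ge H(t_0)S(t)$ for $t>t_0$, and $H(t)\ge H(t_0)\{1-S(t)\}$ for $t<t_0$. Integrating,
$$\tau\ge H(t_0)\,E|Y-t_0|\ge H(t_0)/4 .$$
The last step uses $P(|Y-t_0|>s)\ge1-2s$, which follows from $p\le1$.

**Step 3: $U\ge-12\tau$ on $(\alpha,\beta)$.** Put $g=e^{-U}$ and $\bar\Phi=1-\Phi$. For $t\ge0$ we have $\bar\Phi(t)\le e^{-t^2/2}/2$, and so $g\bar\Phi\le\sqrt{\pi/2}\,p$. Integration by parts gives
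$$\int_0^\beta g\phi=\frac{g(0)}2-(g\bar\Phi)(\beta-)-\int_0^\beta U'g\bar\Phi\;\ge\;\frac{g(0)}2-\sqrt{\frac\pi2}\left\{p(\beta-)+\int_0^\beta(U')^+p\right\}.$$
By (S.3) and the monotonicity of $U'$, the expression in braces is a value or a limit of $H$. It is therefore at most $4\tau$. The same estimate holds on $(\alpha,0)$. Since $\int g\phi\le\int p=1$, we obtain
$$g(0)\le1+4\sqrt{2\pi}\,\tau\le e^{11\tau}.$$

For $y\in(\alpha,\beta)$, Fubini's theorem, (S.4) and (S.2) give
$$EU(Y)-U(y)=\int_y^\beta U'S-\int_\alpha^yU'(1-S)\le\tau .$$
By Jensen's inequality, $U(0)\le EU(Y)$. Hence $U(y)\ge U(0)-\tau\ge-12\tau$. Also
$$U(0)\le EU(Y)=\tau/2-D(p\|\phi)\le\tau/2,$$
which is the first claim in (S.1).

**Step 4: linear growth.** We first check that
$$P(|Y|>L)\le\frac{\tau}{8L}.\tag{S.5}$$
If $\tau\ge1/2$, this follows from (F1), because $L\ge7$ and $8Le^{1-L}\le56e^{-6}<1/2$. If $\tau<1/2$, Step 3 gives $p(t)\le e^6e^{-t^2/4}$. In that case
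$$L\,P(|Y|>L)\le4e^6e^{-L^2/4}=4e^6(\tau/e)^{49/4}\le\tau/8.$$

By (S.2) and (S.5), $H$ has integral at least $7\tau/8$ over $(-L,L)\cap(\alpha,\beta)$. This set therefore contains a point $t_0$ with $H(t_0)\ge\tau/(4L)$.

Suppose that $\beta>L+1$. By (S.5), some $t_1\in(L,L+1)$ satisfies $H(t_1)\le p(t_1)\le\tau/(8L)$. Then
$$\frac\tau{8L}\le H(t_0)-H(t_1)=\int_{t_0}^{t_1}U'p\le\{U'(t_1)\}^+ .$$
Convexity and Step 3 now give
$$U(y)\ge-12\tau+\frac{\tau(y-L-1)}{8L}\qquad(y>L+1).$$
If $\beta\le L+1$, this holds trivially because $U(y)=\infty$. The left tail is treated in the same way, and Step 3 covers $|y|\le L+1$. Since $(L+1)/(8L)\le1/4$, the second claim in (S.1) follows. ∎

### S.2.2 Proof of Theorem 1

Lemma 1 rules out $\tau_i<0$. Equation (2) then gives $\tau_i\le1$ and $d_e\le\min(d,N)$. A factor with $\tau_i=0$ has $r_i=1$ and drops out of (3). If $d_e=0$, we therefore have $Z=Z_{\rm EP}$. Assume that $d_e>0$. In this proof and the next, sums and products over $i$ run over the factors with $\tau_i>0$.

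**Lower bound.** Let $\mu_i$ have density $r_i(u_i^{\rm T}z)$ with respect to $\gamma_d$. It has mean zero and finite relative entropy
$$D(\mu_i\|\gamma_d)=\frac{\tau_i}2-\int U_i(u_i^{\rm T}z)\,d\mu_i.\tag{S.6}$$
Take $\omega$ from Theorem A. We use in turn $r_i\ge e^{-U_i}$, the Gibbs variational inequality, Theorem A and (S.6):
$$\begin{aligned}
\log\frac Z{Z_{\rm EP}}&\ge\log\int\exp\Big\{-\sum_iU_i(u_i^{\rm T}z)\Big\}d\gamma_d\\
&\ge-\sum_i\int U_i(u_i^{\rm T}z)\,d\omega-D(\omega\|\gamma_d)\\
&\ge-\sum_i\left\{\int U_i(u_i^{\rm T}z)\,d\mu_i+D(\mu_i\|\gamma_d)\right\}=-\frac{d_e}2 .
\end{aligned}$$

**Upper bound.** Write $B=\sum_j\rho_je_je_j^{\rm T}$ with orthonormal $e_j$ and $\rho_j>0$. By (2), Theorem B applies to the vectors $u_i,e_j$ with weights $\tau_i,\rho_j$. Assign the function $r_i^{1/\tau_i}\phi$ to $u_i$ and the function $\phi$ to $e_j$. Again by (2), the powers of $\phi$ multiply to the density of $\gamma_d$. Thus (3) gives
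$$\frac Z{Z_{\rm EP}}\le\prod_i\left(\int r_i^{1/\tau_i}d\gamma_1\right)^{\tau_i},$$
which is the second inequality in (4).

Put $L_i=7\sqrt{\log(e/\tau_i)}$. The quadratic terms cancel in the next integral, so (S.1) gives
$$\int r_i^{1/\tau_i}d\gamma_1=\frac1{\sqrt{2\pi}}\int e^{-U_i(y)/\tau_i}dy\le\frac{16e^{13}L_i}{\sqrt{2\pi}}\le e^{17}\sqrt{\log(e/\tau_i)} .$$
The function $y\mapsto\log\log(ey)$ is increasing and concave on $[1,\infty)$. Jensen's inequality with weights $\tau_i/d_e$ yields
$$\sum_i\tau_i\log\log\frac e{\tau_i}\le d_e\log\log\frac{eN}{d_e}.\tag{S.7}$$
This proves (4).

Finally, for $c\ge1$ the function $x\mapsto x\{\log\log(eN/x)+c\}$ is nondecreasing on $(0,N]$, since its derivative is at least $c-1/\log(eN/x)\ge0$. We may therefore replace $d_e$ by $\min(d,N)$. ∎

### S.2.3 Proof of Theorem 2

By Theorem 1, $0<Z<\infty$. The posterior density of $z=\Sigma^{-1/2}(\theta-m)$ is
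$$(2\pi)^{-d/2}\,\frac{Z_{\rm EP}}Z\,e^{-W(z)},\qquad W(z)=\tfrac12z^{\rm T}Bz+\sum_iU_i(u_i^{\rm T}z).$$
Its covariance $\widetilde V$ has determinant $\det V/\det\Sigma$.

**Lower bound.** By (S.1), $W\ge-13d$ almost everywhere. By Theorem 1, $Z_{\rm EP}/Z\le e^{d/2}$. The differential entropy of $z$ is therefore at least $\frac d2\log(2\pi)-\frac{27}2d$. It is at most $\frac12\log\det(2\pi e\widetilde V)$, the entropy of a Gaussian with the same covariance. Hence $\log\det\widetilde V\ge-28d$.

**Upper bound.** Let $E$ denote posterior expectation, and put $Y_i=u_i^{\rm T}z$ and $G=Ezz^{\rm T}\succeq\widetilde V$. By (F2) and (S.1), $EW\le d+W(0)\le3d/2$. Using (S.1) again,
$$\frac12\operatorname{tr}(BG)+\sum_i\frac{\tau_iE|Y_i|}{8L_i}\le\frac{29}2d.\tag{S.8}$$
For a unit vector $u$, Jensen's inequality gives $u^{\rm T}(\log G)u\le\log(u^{\rm T}Gu)$. Together with (2) and $\log x\le x$, this implies
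$$\log\det G\le\sum_i\tau_i\log EY_i^2+\sum_j\rho_j\log(e_j^{\rm T}Ge_j)\le\sum_i\tau_i\log EY_i^2+\operatorname{tr}(BG).$$

Each $Y_i$ is log-concave. As in Step 2 of Lemma 1, (F1) gives $E|Y_i|\ge\operatorname{sd}(Y_i)/4$. Since also $E|Y_i|\ge|EY_i|$, we have $EY_i^2\le17(E|Y_i|)^2$. Therefore
$$\log EY_i^2\le\log17+2\log(8L_i)+\frac{2E|Y_i|}{8L_i}\le\log\log\frac e{\tau_i}+11+\frac{2E|Y_i|}{8L_i}.$$
Multiply by $\tau_i$, sum, and apply (S.7) and (S.8). This gives
$$\log\det\widetilde V\le d_e\{\log\log(eN/d_e)+11\}+29d.$$
The monotonicity noted at the end of Section S.2.2 lets us replace $d_e$ by $d$, and the stated bound follows. ∎

### S.2.4 Proof of Theorem 3

It suffices to treat $d=1$. Placing a copy of a univariate model on each coordinate preserves the fixed point conditions and multiplies both logarithmic errors by $d$.

Write $\mathcal N(\theta;m,s)$ for the normal density with mean $m$ and variance $s$. For $w\in(0,1)$ and $\zeta\in\mathbb R$, put
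$$\ell=\frac{\phi(\zeta)}{\Phi(\zeta)},\qquad\tau=w\ell(\zeta+\ell),\qquad s_0=\frac w{1-w},\qquad m_0=\zeta\sqrt{1+s_0}.$$
By the standard probit formulas (Rasmussen and Williams, 2006, Section 3.6), $\mathcal N(\theta;m_0,s_0)\Phi(\theta)/\Phi(\zeta)$ is a density with mean and variance
$$m=(\zeta+w\ell)\sqrt{1+s_0},\qquad s=(1-\tau)s_0 .$$
Define
$$t(\theta)=\Phi(\zeta)\,\frac{\mathcal N(\theta;m,s)}{\mathcal N(\theta;m_0,s_0)}.$$
Its precision is $\tau/s$ and its linear coefficient is $m/s-m_0/s_0$. Whenever $q=\mathcal N(\cdot\,;m,s)$, the pair $(\Phi,t)$ satisfies the fixed point condition. In each part we choose the prior $\mathcal N(\cdot\,;0,v)$ so that $q$ has this form.

**Part (a).** Use the two factors $\Phi(\theta)$ and $\Phi(-\theta)$, approximated by $t(\theta)$ and $t(-\theta)$. Take $\zeta=-4/5$ and $w=-\zeta/\ell$, so that $m=0$. To the digits shown,
$$\ell=1.367402,\qquad w=0.585051,\qquad\tau=0.453922,\qquad s=0.76993 .$$
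The choice $v=s/(1-2\tau)\approx8.355$ gives a fixed point. The bivariate normal orthant formula gives $Z$, and evaluating the defining identity for $Z_{\rm EP}$ at $\theta=0$ gives $Z_{\rm EP}$:
$$Z=\frac1{2\pi}\arccos\frac v{1+v}=0.07426\ldots,\qquad Z_{\rm EP}=\Phi(\zeta)^2e^{\zeta^2/w}\frac{\sqrt{1-2\tau}}{1-\tau}=0.07450\ldots$$
Thus $\log(Z/Z_{\rm EP})<-0.003$.

**Part (b).** Use $n$ copies of $\Phi(\theta)$, each approximated by $t$, and let $w\in(\pi/4,1)$. The requirement $q=\mathcal N(\cdot\,;m,s)$ says that $1/v+n\tau/s=1/s$ and $n(m/s-m_0/s_0)=m/s$. Equivalently,
$$\frac sv=1-n\tau,\qquad\zeta(1-n\tau)=(n-1)w\ell.\tag{S.9}$$
In the second equation, the left side minus the right side is negative at $\zeta=0$ and tends to infinity with $\zeta$. It therefore has a root $\zeta>0$. At this root $n\tau<1$, so the first equation defines a variance $v>0$, and we have a fixed point.

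The inequality $nw\ell(\zeta+\ell)<1$ has two consequences. First, $nw\ell<1/\zeta$, so (S.9) gives $v/s>\zeta^2$. Second, $\ell\ge\phi(\zeta)$, and $\zeta+\ell$ increases in $\zeta$ from the value $\sqrt{2/\pi}$ at zero, so $nwe^{-\zeta^2/2}<\pi$. Together these give
$$v/s>\zeta^2>2\log(n/4).\tag{S.10}$$

Since $\log t$ is quadratic, moment matching gives
$$E_q\log t=E_{q_i}\log t=E_{q_i}\log\Phi-D(q_i\|q)\le0.$$
Taking logarithms and then $q$-expectations in the defining identity for $Z_{\rm EP}$, we obtain
$$\log Z_{\rm EP}=-D\{q\,\|\,\mathcal N(\cdot\,;0,v)\}+nE_q\log t\le\tfrac12-\tfrac12\log(v/s).\tag{S.11}$$

Now let $w\to1$ with $n$ fixed. Then $v\ge s\ge(1-1/n)s_0\to\infty$. By dominated convergence,
$$Z=\int\phi(y)\Phi(\sqrt v\,y)^n\,dy\to\tfrac12,$$
and $V/v$ tends to the half-normal variance $1-2/\pi$. Choose $w$ close enough to one that $Z\ge e^{-3/4}$ and $V\ge v/3$. By (S.10) and (S.11),
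$$\log\frac Z{Z_{\rm EP}}\ge-\frac54+\frac12\log\left(2\log\frac n4\right)\ge\frac12\log\log\frac n4-1$$
and
$$\log\frac Vs\ge\log\left(\frac23\log\frac n4\right)\ge\log\log\frac n4-1.\qquad∎$$
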